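\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}
\title{A Short Proof of Well-posedness and Propagation of Chaos for McKean--Vlasov Stochastic Variational Inequalities}
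\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ning and Wu proved strong well-posedness and propagation of chaos for one-dimensional McKean--Vlasov stochastic variational inequalities with a superlinear, locally Lipschitz drift and a locally H\"older diffusion coefficient. We give a short, self-contained proof of both results, and remove one of the hypotheses. The subdifferential is absorbed into a deterministic Lipschitz map on paths. A single stability estimate for approximate solutions then gives existence, uniqueness, well-posedness of the particle system, and propagation of chaos.
\end{abstract}

\textbf{MSC-classification}: 60H10; 49J53; 60K35.

\section{Introduction}
Section \ref{sec:background} reviews earlier work, Section \ref{sec:contributions} describes the results and the method, and Section \ref{sec:organization} gives the plan and the notation.

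\subsection{Background}\label{sec:background}
A stochastic variational inequality (SVI) is a stochastic differential equation whose drift contains the subdifferential of a convex function. The indicator function of a convex set gives a reflected equation, and other choices give drifts that jump or blow up at a boundary. \citet{LM87} studied the one-dimensional case. \citet{Cepa98} treated Lipschitz coefficients in any finite dimension by first solving a deterministic Skorokhod problem.

In a McKean--Vlasov equation the coefficients depend on the law of the solution. Such equations are limits of mean-field particle systems, a fact known as propagation of chaos (POC); see \citet{Szn91}. \citet{BCC11} and \citet{Erny22} used exponential moments to handle unbounded local Lipschitz constants. H\"older diffusion coefficients are more delicate: \citet{BNP26} showed that uniqueness can fail when the diffusion coefficient is H\"older in the state and Lipschitz in the law.

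McKean--Vlasov SVIs (MVSVIs) combine the two features. Reflected equations of this type were studied by \citet{Szn84} and \citet{Adams22}, multivalued ones by \citet{Chi14} and \citet{CGLZ25}, and one-dimensional ones with locally H\"older noise by \citet{NWZ23}. The results revisited here are those of \citet{NW24}, whose proof has three layers. An SVI without law dependence is first solved by penalization, starting from a theorem of \citet{NL19}. The law dependence is then added by Picard iteration, and a limit is identified through tightness, Skorokhod's representation theorem and compactness of the flows of laws. Finally, the iteration and the estimates are repeated for the particle system.

\subsection{Our contributions}\label{sec:contributions}
We reprove Theorems 3.10, 4.1 and 4.2 of \citet{NW24}, which are the well-posedness of the MVSVI, the well-posedness of the particle system, and POC. No result of that paper is used. Its intermediate Theorem 3.5, on SVIs without law dependence, is bypassed and is not reproved.

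\subsubsection{Well-posedness of the MVSVI}
Let $B$ be a Brownian motion on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions. The equation is
\begin{equation}\label{eq:mvsvi}
X_t\in X_0+\int_0^t b(s,X_s,\mu_s)\,ds+\int_0^t\sigma(s,X_s,\mu_s)\,dB_s-\int_0^t\partial\psi(X_s)\,ds,\qquad t\in[0,T],
\end{equation}
where $\mu_s$ is the law of $X_s$. Throughout, $\psi:\R\to[0,\infty]$ is convex and lower semicontinuous, $\psi(0)=0$, and $0$ is an interior point of the domain $D(\partial\psi)$ of its subdifferential. We write $I$ for the closure of $D(\partial\psi)$.

Theorem \ref{thm:main} gives a unique strong solution under Assumption \ref{ass}. This is the assumption of \citet{NW24} without their condition $\E\psi^2(X_0)<\infty$. The proof has three ingredients.
\begin{enumerate}
\item On the line, the solution map $\Gamma$ of the deterministic Skorokhod problem is Lipschitz in the supremum norm (Proposition \ref{prop:skorokhod}). Consequently no stochastic estimate involves $\psi$ or the variation of the constraining process.
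\item A last-exit argument bounds the solutions, and an explicit Euler scheme, path by path (Proposition \ref{prop:bound}).
\item Two processes that almost solve the equation are close to each other (Proposition \ref{prop:stability}).
\end{enumerate}
The third statement shows at once that solutions are unique and that the Euler scheme is Cauchy on the given probability space. No auxiliary stochastic equation has to be solved, and no weak limit has to be identified.

The individual devices are known. Existence for the Skorokhod problem is a special case of \citet{Cepa98}; see also \citet{LM87}, and \citet{KLRS07} for the Lipschitz bound in the case of reflection in an interval. We include a proof, since it is short in one dimension. Euler schemes built on the Skorokhod map appear in \citet{Lep95}, and truncating the drift is a form of the taming of \citet{HJK12}. The use of the functions of \citet{YW71} to prove convergence of Euler schemes goes back to \citet{Yam78}; see also \citet{GR11}. Playing a large Lipschitz constant against an exponential tail is the idea of \citet{BCC11} and \citet{Erny22}, and is also used by \citet{NW24}. Our contribution is the reduction of all three theorems to the three statements above.

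\subsubsection{Propagation of chaos}
The particle system associated with \eqref{eq:mvsvi} is
\begin{equation}\label{eq:particles}
dX^{N,i}_t\in b(t,X^{N,i}_t,\mu^N_t)\,dt+\sigma(t,X^{N,i}_t,\mu^N_t)\,dB^i_t-\partial\psi(X^{N,i}_t)\,dt,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^{N,j}_t},
\end{equation}
for $1\le i\le N$. We treat the label $i$ as a uniform random variable, in the spirit of \citet{Tan84} and \citet{CDFM20}. Then $\mu^N_t$ is a conditional law, and one proof covers both \eqref{eq:mvsvi} and \eqref{eq:particles}. Independent copies of the solution of \eqref{eq:mvsvi} almost solve \eqref{eq:particles}, as in the coupling of \citet{Szn91}. Hence POC (Theorem \ref{thm:poc}) is one more application of Proposition \ref{prop:stability}.

\subsection{Organization of the paper}\label{sec:organization}
Section \ref{sec:classical} lists the standard facts that we need. Section \ref{sec:wp} proves well-posedness, and Section \ref{sec:poc} treats the particle system. For a path $x$ we put $\|x\|_t=\sup_{s\le t}|x_s|$ and $\|x\|=\|x\|_T$. The set of probability measures on $\R$ with a finite $p$-th moment is $\mathcal P_p$, and $W_1$ is the Wasserstein distance of order one. Constants $C$ depend only on $T$, the constants in Assumption \ref{ass} and the exponential moment bounds in force. Any further dependence is shown by a subscript.

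\section{Classical results}\label{sec:classical}

\begin{theorem}[{\citealp[Propositions 2.6 and 2.11]{Brezis73}}]\label{thm:moreau}
The function $\psi_n(x)=\inf_z\{\psi(z)+\frac n2|x-z|^2\}$ is convex and has a Lipschitz derivative. Moreover $0\le\psi_n\uparrow\psi$, $|\psi_n'(z)|\le|\zeta|$ whenever $\zeta\in\partial\psi(z)$, and $\{\psi<\infty\}\subset I$.
\end{theorem}

\begin{theorem}[{Helly--Bray; see \citealp{Cepa98}}]\label{thm:helly}
Let $f^n\to f$ and $k^n\to k$ in $C[0,T]$, and let the total variations of the $k^n$ be bounded. Then $k$ has bounded variation, and $\int_s^tf^n\,dk^n\to\int_s^tf\,dk$ for all $s\le t$.
\end{theorem}

\begin{theorem}[{Kolmogorov; see \citealp[Problem 2.4.11]{KS91}}]\label{thm:kolmogorov}
A family of continuous processes with $\E|Y_0|\le C$ and $\E|Y_t-Y_s|^4\le C|t-s|^2$ for all $s,t$ is tight in $C[0,T]$.
\end{theorem}

\begin{lemma}[\citealp{YW71}]\label{lem:yw}
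For every $\epsilon>0$ there is an even convex $V\in C^2(\R)$ with bounded second derivative such that
\[
|x|-\epsilon\le V(x)\le|x|,\qquad |V'(x)|\le1,\qquad |x|V''(x)\le\epsilon .
\]
\end{lemma}
\begin{proof}
Since $\int_0^\epsilon dx/x=\infty$, there is a continuous $g$ with compact support in $(0,\epsilon)$ such that $0\le g(x)\le\epsilon/x$ and $\int g=1$. Take $V''(x)=g(|x|)$ and $V(0)=V'(0)=0$.
\end{proof}

The last fact is the only case of Osgood's lemma that we use.

\begin{lemma}\label{lem:osgood}
Let $u:[0,T]\to[0,\infty)$ be bounded and measurable, and let $c,C>0$. If
$u(t)\le CR\int_0^tu(s)\,ds+Ce^{-cR}$ for all $t$ and all large $R$, then $u\equiv0$.
\end{lemma}
\begin{proof}
Suppose $u=0$ on $[0,t_0)$, which is vacuous for $t_0=0$. Gr\"onwall's lemma gives $u(t)\le Ce^{(C(t-t_0)-c)R}$ for $t\ge t_0$. Letting $R\to\infty$ shows that $u(t)=0$ for $t<t_0+c/C$. Finitely many repetitions cover $[0,T]$.
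\end{proof}

\section{Well-posedness}\label{sec:wp}
We solve the deterministic problem in Section \ref{sec:skorokhod} and the MVSVI in Section \ref{sec:mvsvi}.

\subsection{Well-posedness of the Skorokhod problem}\label{sec:skorokhod}

\begin{definition}\label{def:skorokhod}
Let $y\in C[0,T]$ with $y_0\in I$. A pair $(x,k)$ of continuous functions solves the \emph{Skorokhod problem} with input $y$ if $x=y-k$ takes values in $I$, $k$ has bounded variation, $k_0=0$, and
\begin{equation}\label{eq:vi}
\int_s^t(\varrho_r-x_r)\,dk_r+\int_s^t\psi(x_r)\,dr\le\int_s^t\psi(\varrho_r)\,dr\qquad\text{for all }\varrho\in C[0,T],\ 0\le s\le t\le T.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:skorokhod}
Every input $y$ has a unique solution $(x,k)$, and we write $x=\Gamma(y)$. If $(\tilde x,\tilde k)$ is the solution with input $\tilde y$, then
\begin{gather}
(x-\tilde x)\,d(k-\tilde k)\ge0\quad\text{and}\quad x\,dk\ge0\quad\text{as measures on }[0,T],\label{eq:monotone}\\
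\|k-\tilde k\|_t\le\|y-\tilde y\|_t\quad\text{and}\quad\|x-\tilde x\|_t\le2\|y-\tilde y\|_t\quad\text{for all }t.\label{eq:lipschitz}
\end{gather}
In particular, $\Gamma$ maps continuous adapted processes to continuous adapted processes.
\end{proposition}

\begin{proof}
\textbf{Step 1. Estimates and uniqueness.} Taking $\varrho=0$ in \eqref{eq:vi} shows that $\psi(x)$ is integrable and that $x\,dk\ge0$. Take $\varrho=\tilde x$ in the inequality for $x$ and $\varrho=x$ in the one for $\tilde x$. Their sum gives the other half of \eqref{eq:monotone}.

Put $g=k-\tilde k$ and $\eta=\|y-\tilde y\|_t$. On the relatively open set $\{s\le t:g_s>\eta\}$ we have $x-\tilde x<0$, and hence $dg\le0$. As $g_0=0$, this set is empty. Exchanging the two solutions gives $\|g\|_t\le\eta$, which proves \eqref{eq:lipschitz} and uniqueness.

\step{Step 2. Existence.} Let $k^n$ solve the ordinary differential equation $\dot k^n=\psi_n'(y-k^n)$, $k^n_0=0$, and put $x^n=y-k^n$. By convexity, $(x^n,k^n)$ satisfies \eqref{eq:vi} with $\psi_n$ in place of $\psi$, so Step 1 applies to these pairs.

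Suppose first that $y\in C^1$ and that there is some $\zeta\in\partial\psi(y_0)$. Put $H=|\zeta|\vee\|\dot y\|$. The function $\dot k^n=\psi_n'(x^n)$ starts in $[-H,H]$. While it exceeds $H$, the path $x^n$ decreases, so $\psi_n'(x^n)$ cannot increase. The same holds symmetrically below $-H$, and therefore $|\dot k^n|\le H$ for all $n$. Such inputs are dense among all inputs. By \eqref{eq:lipschitz}, the sequence $(k^n)$ is therefore totally bounded in $C[0,T]$ for every input $y$. Pass to a subsequence along which $k^n\to k$ and $x^n\to x:=y-k$ uniformly.

Choose $\theta>0$ with $\pm\theta\in D(\partial\psi)$, so that $H_0:=\sup_n\max_{\pm}|\psi_n'(\pm\theta)|<\infty$. Split $[0,T]$ into finitely many closed intervals, on each of which either $x>-\theta$ throughout or $x<\theta$ throughout. For large $n$ the same is true of $x^n$. On each interval we then have $\dot k^n\ge-H_0$ throughout or $\dot k^n\le H_0$ throughout, so the variation of $k^n$ there is at most $2\|k^n\|+2H_0T$. Thus Theorem \ref{thm:helly} applies. For $j\le n$,
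\[
\int_s^t(\varrho_r-x^n_r)\,dk^n_r+\int_s^t\psi_j(x^n_r)\,dr\le\int_s^t\psi(\varrho_r)\,dr .
\]
Letting $n\to\infty$ and then $j\to\infty$ gives \eqref{eq:vi}. With $\varrho=0$ we see that $\psi(x_t)<\infty$ for almost every $t$. By continuity, $x$ takes values in $I$.
\end{proof}

\subsection{Well-posedness of the MVSVI}\label{sec:mvsvi}
The coefficients $b$ and $\sigma$ are Borel functions. In this section they may also depend on $\omega$ in a progressively measurable way, provided the constants below do not.

\begin{assumption}\label{ass}
There are $L,l,a_0>0$, $p_0\ge1$ and $\alpha\in[0,\frac12]$ with the following properties. The initial value $X_0$ is $\mathcal F_0$-measurable, takes values in $I$, and satisfies $\E e^{a_0|X_0|}<\infty$. Put $m(\mu)=\int|x|^{p_0}\mu(dx)$. For all $t\in[0,T]$, $x,x'\in\R$ and $\mu,\mu'\in\mathcal P_{p_0}$, with $Z=1+|x|+|x'|+m(\mu)+m(\mu')$,
\begin{align}
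xb(t,x,\mu)&\le L(1+x^2),\qquad \sigma^2(t,x,\mu)\le L,\label{A1}\\
|b(t,x,\mu)|&\le L\big(1+|x|^{l+1}+W_1(\mu,\delta_0)\big),\label{A2}\\
|b(t,x,\mu)-b(t,x',\mu')|&\le LZ\big(|x-x'|+W_1(\mu,\mu')\big),\label{A3}\\
|\sigma(t,x,\mu)-\sigma(t,x',\mu')|^2&\le LZ\big(|x-x'|^{1+2\alpha}+|x-x'|\,W_1(\mu,\mu')\big).\label{A4}
\end{align}
\end{assumption}

\begin{definition}\label{def:solution}
A pair $(X,\phi)$ of continuous adapted processes is a \emph{strong solution} of \eqref{eq:mvsvi} if the laws $\mu_t$ of $X_t$ belong to $\mathcal P_{p_0}$, $\E\int_0^T\big(|b(s,X_s,\mu_s)|+\sigma^2(s,X_s,\mu_s)\big)ds<\infty$, and almost surely $(X,\phi)$ solves the Skorokhod problem with input
\[
Y_t=X_0+\int_0^tb(s,X_s,\mu_s)\,ds+\int_0^t\sigma(s,X_s,\mu_s)\,dB_s .
\]
\end{definition}

This is the definition of \citet{NW24}. The requirement $\mu_t\in\mathcal P_{p_0}$ is tacit there, since the hypotheses say nothing about other measures. It is automatic if \eqref{A1} holds for all probability measures, by the proof of Proposition \ref{prop:bound} below.

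\begin{remark}\label{rem:sigma}
Taking $x=x'$ in \eqref{A4} shows that $\sigma$ does not depend on $\mu\in\mathcal P_{p_0}$, so we write $\sigma(t,x)$. Use \eqref{A4} with $\mu=\mu'=\delta_0$ when $|x-x'|\le1$, and $\sigma^2\le L$ otherwise. For every $\alpha\in[0,\frac12]$ this gives
\begin{equation}\label{eq:sigma}
|\sigma(t,x)-\sigma(t,x')|^2\le4L(1+|x|+|x'|)\,|x-x'| .
\end{equation}
\end{remark}

Everything that follows in this section is proved for two settings at once. Each comes with a $\sigma$-field $\G$, and $\mu^X_t$ denotes the conditional law of $X_t$ given $\G$.
\begin{itemize}
\item[(MV)] The space is the given one and $\G$ is trivial. Then $\mu^X_t$ is the law of $X_t$.
\item[(P$_N$)] The given space carries an $N$-dimensional $(\mathcal F_t)$-Brownian motion $(B^1,\dots,B^N)$. We work on $\Omega\times\{1,\dots,N\}$, with a uniform label that is independent of $\omega$ and known at time $0$. The Brownian motion is $B_t(\omega,i)=B^i_t(\omega)$, and $\G$ consists of the events that do not depend on the label. A process $X$ is an $N$-tuple of processes $X^i$ on $\Omega$, and $\mu^X_t=\frac1N\sum_i\delta_{X^i_t}$.
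\end{itemize}
In (P$_N$), equation \eqref{eq:mvsvi} with $\mu_s=\mu^X_s$ is exactly the system \eqref{eq:particles}, and Definition \ref{def:solution} is read accordingly. A reader interested only in the MVSVI may take $\G$ trivial throughout. In both settings $\mu^X$ is adapted whenever $X$ is, and
\begin{equation}\label{eq:conditional}
m(\mu^X_t)=\E\big[|X_t|^{p_0}\,\big|\,\G\big],\qquad W_1(\mu^X_t,\mu^{\tilde X}_t)\le\E\big[|X_t-\tilde X_t|\,\big|\,\G\big].
\end{equation}

We first record the continuity of the coefficients. Let $\xi,\tilde\xi$ be random variables and $\nu,\tilde\nu$ random elements of $\mathcal P_{p_0}$. Put $Z=1+|\xi|+|\tilde\xi|+m(\nu)+m(\tilde\nu)$ and $D=|\xi-\tilde\xi|+W_1(\nu,\tilde\nu)$. Since $D\le2Z$, it follows from \eqref{A3}, \eqref{eq:sigma} and the Cauchy--Schwarz inequality that
\begin{equation}\label{eq:cont0}
\E\big[|b(t,\xi,\nu)-b(t,\tilde\xi,\tilde\nu)|+|\sigma(t,\xi)-\sigma(t,\tilde\xi)|^2\big]\le5L\,\E[ZD]\le8L(\E Z^3)^{1/2}(\E D)^{1/2}.
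\end{equation}
In particular, by \eqref{eq:conditional}, processes with $\E e^{a\|X\|}\le A$ and $\E e^{a\|\tilde X\|}\le A$ for some $a,A>0$ satisfy
\begin{equation}\label{eq:cont}
\E\big[|b(t,X_t,\mu^X_t)-b(t,\tilde X_t,\mu^{\tilde X}_t)|+|\sigma(t,X_t)-\sigma(t,\tilde X_t)|^2\big]\le C\big(\E|X_t-\tilde X_t|\big)^{1/2}.
\end{equation}

Next we define the scheme. For $h\in(0,1]$ let $\kappa_h(s)=h\lfloor s/h\rfloor$, and let $c_h(v)$ be the point of $[-1/h,1/h]$ nearest to $v$. Let $\kappa_0$ and $c_0$ be identity maps. Consider
\begin{equation}\label{eq:scheme}
X=\Gamma(Y),\qquad Y_t=X_0+\int_0^tc_h\big(b(s,X_{\kappa_h(s)},\mu^X_{\kappa_h(s)})\big)\,ds+\int_0^t\sigma(s,X_{\kappa_h(s)})\,dB_s .
\end{equation}
For $h=0$ this is equation \eqref{eq:mvsvi}, with $\phi=Y-X$. For $h>0$ it is an explicit recursion. Indeed, $X$ on $[0,jh]$ determines $Y$ on $[0,(j+1)h]$, which determines $X$ there by \eqref{eq:lipschitz}. All moments stay finite, because the integrands are bounded and $\|X\|_t\le2\|Y\|_t$. We denote the resulting processes by $X^h$ and $Y^h$.

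\begin{proposition}\label{prop:bound}
Let $X$ solve \eqref{eq:scheme} for some $h\in[0,1]$. Then
\begin{equation}\label{eq:expbound}
\E e^{a\|X\|}\le A,\qquad\text{where }a=\tfrac12a_0e^{-2LT}\text{ and }A=3e^{a_0+a_0^2LT}\big(\E e^{a_0|X_0|}\big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ be the stochastic integral in \eqref{eq:scheme}, and let $\phi=Y-X$. Fix a path and a time $t$ with $X_t>1$. Let $s$ be the last time before $t$ at which $X_s\le1$, or $s=0$ if there is none. Then $X_s\le1+|X_0|$ and $X>1$ on $(s,t]$, so $\phi_t\ge\phi_s$ by \eqref{eq:monotone}. The drift contributes at most $1$ on $(s,s+h]$. For $r\in(s+h,t]$ we have $X_{\kappa_h(r)}>1$, so by \eqref{A1} the drift at time $r$ is at most $2LX_{\kappa_h(r)}$. Therefore
\[
|X_t|\le2+|X_0|+2\|M\|+2L\int_0^t\|X\|_r\,dr .
\]
The case $X_t<-1$ is symmetric, and the bound is trivial if $|X_t|\le1$. By Gr\"onwall's lemma,
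\[
\|X\|\le e^{2LT}\big(2+|X_0|+2\|M\|\big).
\]
Since $\langle M\rangle_T\le LT$, Doob's $L^2$ inequality for the submartingales $e^{\pm a_0M}$ gives $\E e^{2a_0\|M\|}\le8e^{2a_0^2LT}$. The Cauchy--Schwarz inequality now yields \eqref{eq:expbound}.
\end{proof}

An \emph{It\^o process} will mean a process $Y_t=Y_0+\int_0^t\beta_s\,ds+\int_0^t\gamma_s\,dB_s$ with $Y_0\in I$ and $\E\int_0^T(|\beta_s|+\gamma_s^2)\,ds<\infty$. Two such processes satisfy, by Doob's inequality,
\begin{equation}\label{eq:doob}
\E\|Y-\tilde Y\|\le\E|Y_0-\tilde Y_0|+\E\int_0^T|\beta_s-\tilde\beta_s|\,ds+2\Big(\E\int_0^T|\gamma_s-\tilde\gamma_s|^2ds\Big)^{1/2}.
\end{equation}
With $X=\Gamma(Y)$, we define the \emph{defect} of $Y$ by
\[
\D(Y)=\E\int_0^T\Big(|\beta_s-b(s,X_s,\mu^X_s)|+|\gamma_s-\sigma(s,X_s)|^2\Big)ds .
\]
The input of a strong solution has defect zero. The following proposition is the heart of the proof.

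\begin{proposition}\label{prop:stability}
For each $n$, let $Y^n$ and $\tilde Y^n$ be It\^o processes in a common setting, which may vary with $n$. Put $X^n=\Gamma(Y^n)$ and $\tilde X^n=\Gamma(\tilde Y^n)$. Suppose that $\E e^{a\|X^n\|}\le A$ and $\E e^{a\|\tilde X^n\|}\le A$ for some fixed $a,A>0$, and that
\[
e_n:=\E|Y^n_0-\tilde Y^n_0|+\D(Y^n)+\D(\tilde Y^n)\longrightarrow0 .
\]
Then $\E\|Y^n-\tilde Y^n\|\to0$, and hence $\E\|X^n-\tilde X^n\|\to0$.
\end{proposition}

\begin{proof}
We drop the index $n$ from the processes. Put $\Delta=X-\tilde X$, $S=\|X\|+\|\tilde X\|$, $\mu=\mu^X$ and $\tilde\mu=\mu^{\tilde X}$. Each moment of $S$ is bounded uniformly in $n$, and $\PP(S>R)\le2Ae^{-aR/2}$. Fix $K\ge1$ and let
\[
\tau=T\wedge\inf\{t:m(\mu_t)+m(\tilde\mu_t)\ge K\}.
\]
By \eqref{eq:conditional}, the function in braces is continuous in $t$ and is at most $2\E[S^{p_0}\,|\,\G]$. So $\tau$ is a $\G$-measurable stopping time with $\PP(\tau<T)\le C/K$. In the setting (MV) we simply have $\tau=T$ for large $K$.

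\step{Step 1. The noise and the constraint.} Take $V$ from Lemma \ref{lem:yw} and apply It\^o's formula to $V(\Delta)$, where $X=Y-\phi$ and $\tilde X=\tilde Y-\tilde\phi$. The stochastic integral has mean zero. The term $-\int V'(\Delta)\,d(\phi-\tilde\phi)$ is nonpositive by \eqref{eq:monotone}, because $V'(\Delta)$ is a nonnegative multiple of $\Delta$. Thus
\[
\E|\Delta_{t\wedge\tau}|\le\epsilon+\E|\Delta_0|+\E\int_0^{t\wedge\tau}|\beta_s-\tilde\beta_s|\,ds+\frac12\,\E\int_0^TV''(\Delta_s)|\gamma_s-\tilde\gamma_s|^2ds .
\]
By \eqref{eq:sigma}, we have $V''(\Delta_s)|\sigma(s,X_s)-\sigma(s,\tilde X_s)|^2\le4L\epsilon(1+S)$. Since $V''$ is bounded, the triangle inequality gives
\begin{equation}\label{eq:step1}
\E|\Delta_{t\wedge\tau}|\le C\epsilon+C_\epsilon e_n+\int_0^t\E\big[\one_{\{s<\tau\}}|b(s,X_s,\mu_s)-b(s,\tilde X_s,\tilde\mu_s)|\big]\,ds .
\end{equation}

\step{Step 2. The drift.} Put $D_s=|\Delta_s|+W_1(\mu_s,\tilde\mu_s)$. For $s<\tau$ and $R\ge1+K$, \eqref{A3} gives
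\[
|b(s,X_s,\mu_s)-b(s,\tilde X_s,\tilde\mu_s)|\le L(1+K+S)D_s\le2LR\,D_s+LSD_s\one_{\{S>R\}} .
\]
As $D_s\le S+\E[S\,|\,\G]$, the last term has mean at most $C\,\PP(S>R)^{1/2}\le Ce^{-aR/4}$. As $\{s<\tau\}\in\G$, \eqref{eq:conditional} gives
\[
\E[\one_{\{s<\tau\}}D_s]\le2\,\E[\one_{\{s<\tau\}}|\Delta_s|]\le2\,\E|\Delta_{s\wedge\tau}| .
\]
Insert these bounds in \eqref{eq:step1}, let $n\to\infty$ using the reverse Fatou lemma, and then let $\epsilon\to0$. The bounded function $u(t)=\limsup_n\E|\Delta_{t\wedge\tau}|$ satisfies
\[
u(t)\le4LR\int_0^tu(s)\,ds+Ce^{-aR/4}\qquad\text{for all }R\ge1+K .
\]
By Lemma \ref{lem:osgood}, $u\equiv0$.

\step{Step 3. Conclusion.} We have $\E|\Delta_t|\le\E|\Delta_{t\wedge\tau}|+\E[S\one_{\{\tau<T\}}]$, so $\limsup_n\E|\Delta_t|\le CK^{-1/2}$. Since $K$ is arbitrary, $\E|\Delta_t|\to0$ for every $t$. By \eqref{eq:cont} and dominated convergence,
\[
\E\int_0^T\big(|\beta_s-\tilde\beta_s|+|\gamma_s-\tilde\gamma_s|^2\big)ds\le3e_n+C\int_0^T(\E|\Delta_s|)^{1/2}ds\longrightarrow0 .
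\]
The claim follows from \eqref{eq:doob} and \eqref{eq:lipschitz}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the MVSVI \eqref{eq:mvsvi} has a unique strong solution $(X,\phi)$. It satisfies \eqref{eq:expbound}, and $\E\|X^h-X\|\to0$ as $h\to0$. The same holds in the setting {\rm(P$_N$)}.
\end{theorem}

\begin{proof}
\textbf{Step (A) Existence.} We first show that $\D(Y^h)\to0$. Put $\hat X^h_s=X^h_{\kappa_h(s)}$. By \eqref{A2}, the drift in \eqref{eq:scheme} before truncation is bounded in absolute value by
\[
Q_h=L\big(1+\|X^h\|^{l+1}+\E\big[\|X^h\|\,\big|\,\G\big]\big).
\]
By Proposition \ref{prop:bound}, each moment of $Q_h$ is bounded uniformly in $h$. As $\sigma$ is bounded, the Burkholder--Davis--Gundy inequality gives $\E|Y^h_t-Y^h_s|^4\le C|t-s|^2$, so the $Y^h$ are tight by Theorem \ref{thm:kolmogorov}. The map $\Gamma$ is continuous on a closed set, so the $X^h$ are tight too. Compact sets of paths are equicontinuous. Hence $\|X^h-\hat X^h\|\to0$ in probability, and in $L^1$ by \eqref{eq:expbound}. Since $|c_h(v)-v|\le hv^2$, \eqref{eq:cont} gives
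\[
\D(Y^h)\le hT\,\E Q_h^2+C\big(\E\|X^h-\hat X^h\|\big)^{1/2}\longrightarrow0 .
\]

Apply Proposition \ref{prop:stability} to $Y^{h_n}$ and $Y^{h_n'}$, for arbitrary sequences $h_n,h_n'\to0$. It shows that $(Y^h)$ is Cauchy in $L^1(\Omega;C[0,T])$ as $h\to0$. The limit $Y$ is continuous and adapted, with $Y_0=X_0$. Put $X=\Gamma(Y)$ and $\phi=Y-X$. Then $\E\|X^h-X\|\to0$ by \eqref{eq:lipschitz}, and $X$ satisfies \eqref{eq:expbound} by Fatou's lemma. Let $\beta^h$ and $\gamma^h$ be the integrands of $Y^h$. By \eqref{eq:cont},
\[
\E\int_0^T\big(|\beta^h_s-b(s,X_s,\mu^X_s)|+|\gamma^h_s-\sigma(s,X_s)|^2\big)ds\le2\D(Y^h)+C\big(\E\|X^h-X\|\big)^{1/2}\longrightarrow0 .
\]
So \eqref{eq:doob} identifies the limit as $Y_t=X_0+\int_0^tb(s,X_s,\mu^X_s)\,ds+\int_0^t\sigma(s,X_s)\,dB_s$. The integrability required in Definition \ref{def:solution} follows from \eqref{A1}, \eqref{A2} and \eqref{eq:expbound}. Thus $(X,\phi)$ is a strong solution.

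\step{Step (B) Uniqueness.} Two strong solutions satisfy \eqref{eq:expbound}, by Proposition \ref{prop:bound} with $h=0$. Their inputs have defect zero and the same initial value. Proposition \ref{prop:stability}, applied to constant sequences, shows that the inputs coincide almost surely. Hence so do the solutions.
\end{proof}

\section{Propagation of chaos}\label{sec:poc}
In this section the coefficients are nonrandom and satisfy \eqref{A1}--\eqref{A4}. For each $N$, the process $(B^1,\dots,B^N)$ is an $N$-dimensional $(\mathcal F_t)$-Brownian motion. All initial values are $\mathcal F_0$-measurable and lie in $I$.

\begin{theorem}\label{thm:particles}
For each $N$ let $X^{N,1}_0,\dots,X^{N,N}_0$ be i.i.d., and suppose $\sup_N\E e^{a_0|X^{N,1}_0|}<\infty$. Then the system \eqref{eq:particles} has a unique strong solution, and
\[
\sup_N\max_{i\le N}\E e^{a\|X^{N,i}\|}<\infty,\qquad a=\tfrac12a_0e^{-2LT}.
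\]
In particular, every moment of $\|X^{N,i}\|$ is bounded uniformly in $N$ and $i$.
\end{theorem}

\begin{proof}
Existence and uniqueness are Theorem \ref{thm:main} in the setting (P$_N$). The proof of Proposition \ref{prop:bound} applies to each particle separately and gives the bound.
\end{proof}

\begin{theorem}\label{thm:poc}
In the situation of Theorem \ref{thm:particles}, let $(\overline X^i_0)_{i\ge1}$ be i.i.d.\ with $\E e^{a_0|\overline X^1_0|}<\infty$. Let $\overline X^i$ solve \eqref{eq:mvsvi} with initial value $\overline X^i_0$ and Brownian motion $B^i$. For every $i$ such that $\E|X^{N,i}_0-\overline X^i_0|\to0$ as $N\to\infty$,
\[
\lim_{N\to\infty}\E\sup_{t\le T}|X^{N,i}_t-\overline X^i_t|=0 .
\]
\end{theorem}

\begin{proof}
Let $U^{N,i}$ solve the MVSVI \eqref{eq:mvsvi} with initial value $X^{N,i}_0$ and Brownian motion $B^i$. All the solutions that occur below satisfy \eqref{eq:expbound} with common constants $a$ and $A$. Proposition \ref{prop:stability} in the setting (MV), with both defects equal to zero, gives $\E\|U^{N,i}-\overline X^i\|\to0$. It remains to compare $X^{N,i}$ with $U^{N,i}$.

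The data $(X^{N,j}_0,B^j)$, $j\le N$, are i.i.d. The scheme \eqref{eq:scheme} for $U^{N,j}$ is a measurable function of the $j$-th datum, and this function is the same for all $j$. The scheme for the particle system is a measurable function of all the data that commutes with relabelling. Letting $h\to0$, we find that the $U^{N,j}$ are i.i.d.\ and that $\E\|X^{N,j}-U^{N,j}\|$ does not depend on $j$.

Let $\nu^N_t$ be the law of $U^{N,1}_t$, and let $\hat\nu^N_t=\frac1N\sum_j\delta_{U^{N,j}_t}$. Denote their distribution functions by $F$ and $\hat F$. The classical computation \citep[see][]{BL19} gives
\[
\E W_1(\hat\nu^N_t,\nu^N_t)=\int_\R\E|\hat F(x)-F(x)|\,dx\le\int_\R\sqrt{\frac{F(x)(1-F(x))}N}\,dx\le\frac C{\sqrt N},
\]
because $F(x)(1-F(x))\le Ae^{-a|x|}$.

Now view $U^N=(U^{N,j})_{j\le N}$ as a single process in the setting (P$_N$), so that $\mu^{U^N}_t=\hat\nu^N_t$. It is the image under $\Gamma$ of an It\^o process with integrands $b(s,U^N_s,\nu^N_s)$ and $\sigma(s,U^N_s)$. By \eqref{eq:cont0}, the defect of this It\^o process is
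\[
\E\int_0^T\big|b(s,U^N_s,\nu^N_s)-b(s,U^N_s,\hat\nu^N_s)\big|\,ds\le CN^{-1/4}.
\]
The particle system has the same initial value, and its input has defect zero. Proposition \ref{prop:stability} therefore gives
\[
\E\|X^{N,i}-U^{N,i}\|=\frac1N\sum_{j=1}^N\E\|X^{N,j}-U^{N,j}\|\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
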